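\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^N}
\newcommand{\vep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short construction of local-energy solutions]
{A short construction of local-energy solutions of nonlinear diffusion equations for growing initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Akagi, Ishige and Sato which constructs \emph{local-energy solutions} of $\partial_t v=\div a(x,t,\nabla u)$, $v\in\beta(u)$, from local estimates for approximate solutions. The equation is tested only with \emph{bounded} functions of $u$, and both nonlinear terms are identified \emph{pointwise}. The only compactness theorem needed, besides weak compactness, is that of Rellich. The original proof also uses the condition $a(x,t,0)=0$, which is missing from the original statement. We need it only for the assertions that are uniform in time, and an explicit example shows that these assertions are false without it.
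\end{abstract}

\maketitle

\section{Introduction}

The porous medium and fast diffusion equations, the parabolic $p$-Laplace equation and the Stefan problem all belong to the class of \emph{doubly-nonlinear parabolic equations}. Their solutions are usually obtained as weak limits of approximate ones, and the heart of an existence proof is to show that the nonlinear terms survive the limit. On a bounded domain this is done by combining an energy identity with the monotonicity method of Minty~\cite{Mi}; see Alt and Luckhaus~\cite{AL}, Blanchard and Porretta~\cite{BP}, and Droniou, Eymard and Talbot~\cite{DET}.

When the initial datum grows at infinity, only local estimates are available. Existence for such data was proved for the porous medium equation in~\cite{BCP}, for the fast diffusion equation in~\cite{HP}, for the $p$-Laplace equation in~\cite{DH} and for a doubly-nonlinear equation in~\cite{I}. Akagi, Ishige and Sato~\cite[Theorem 1.3]{AIS} isolated a general principle: local-energy estimates alone suffice to pass to the limit. Their proof recasts the localized problem as an evolution equation in the dual of $W^{1,p}(B_R)$ and applies Minty's method to three maximal monotone operators on Banach spaces. It also relies on the Aubin--Lions--Simon lemma~\cite{Si}, Visintin's strong convergence theorem~\cite{Vi}, a Sobolev interpolation, the convergence of conjugate energies on time slices, and an abstract chain rule with a weight.

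The purpose of this paper is to prove the principle without this machinery. We rely on the theorems of Rellich and Poincar\'e, elementary facts about weak convergence and Sobolev functions, and one chain rule, which is proved in a few lines.

\subsection{Framework and main result}

Let $S\in(0,+\infty]$ and $Q:=\Rd\times(0,S)$, and let $\mu$ be a Radon measure in $\Rd$. We consider
\begin{equation}\label{P}
\partial_t v=\div a(x,t,\nabla u),\quad v\in\beta(u)\ \text{ in } Q,\qquad v|_{t=0}=\mu
\end{equation}
in the setting of~\cite{AIS}. Thus $1<p<+\infty$, $p'=p/(p-1)$, and $a$ is a Carath\'eodory function such that, for a.e.\ $(x,t)$ and all $\xi,\xi'\in\Rd$,
\begin{gather}
(a(x,t,\xi)-a(x,t,\xi'))\cdot(\xi-\xi')\ge0,\label{mono}\\
|a(x,t,\xi)|^{p'}\le C(|\xi|^p+k(x,t)),\label{growth}
\end{gather}
where $k\in L^1_\loc(\Rd\times(0,+\infty))$. The maximal monotone graph $\beta=\partial\hat\beta$ is normalized by $0\in\beta(0)$, and
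\begin{equation}\label{strict}
\hat\beta:\R\to(-\infty,+\infty]\ \text{ is strictly convex on its domain}.
\end{equation}
We write $B_R$ for the open ball of radius $R$ about the origin, in any fixed norm.

\begin{definition}[Local-energy solution]\label{D}
A pair $(u,v)$ of measurable functions on $Q$ is a \emph{local-energy solution} of \eqref{P} if $v\in\beta(u)$ a.e.\ and the following hold.
\begin{enumerate}
\item[\rm(a)] For all $R>0$ and $0<\vep<T<S$,
\begin{gather}
u\in L^p(\vep,T;W^{1,p}(B_R)),\qquad v\in L^1(B_R\times(0,T)),\nonumber\\
a(\cdot,\cdot,\nabla u)\in L^1(B_R\times(0,T))\cap L^{p'}(B_R\times(\vep,T)),\nonumber\\
v\in C_{\rm weak}([\vep,T];L^{p'}(B_R)).\label{Cw}
\end{gather}
\item[\rm(b)] For all $\psi\in C^\infty_c(\Rd\times[0,S))$ and all $t\in(0,S)$,
\begin{equation}\label{wf}
\int v(t)\psi(t)\,\d x=\int\psi(0)\,\d\mu+\int_0^t\!\!\int\big(v\,\partial_t\psi-a(x,\tau,\nabla u)\cdot\nabla\psi\big)\,\d x\d\tau.
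\end{equation}
\end{enumerate}
\end{definition}

Let $\mu_n\in C^\infty_c(B_n)$ satisfy $\int\varphi\mu_n\,\d x\to\int\varphi\,\d\mu$ for every $\varphi\in C_c(\Rd)$. The assumptions on the approximate solutions are as follows.
\begin{itemize}
\item[\bf(A0)] For all large $n$ there are
\begin{gather*}
u_n\in L^p(0,S;W^{1,p}_0(B_n)),\\
v_n\in W^{1,p'}(0,S;W^{-1,p'}(B_n))\cap C_{\rm weak}([0,S];L^{p'}(B_n))
\end{gather*}
such that $v_n\in\beta(u_n)$ a.e., $v_n(0)=\mu_n$, and $\partial_tv_n=\div A_n$ in $W^{-1,p'}(B_n)$ for a.e.\ $t$, where $A_n:=a(\cdot,\cdot,\nabla u_n)$.
\item[\bf(A1)] For all $R>0$ and $0<t_1<t_2<S$ there is $\delta>p$ such that
$$
\sup_{n>R}\int_{t_1}^{t_2}\Big(\|u_n\|_{L^1(B_R)}^\delta+\|\nabla u_n\|_{L^p(B_R)}^p+\|v_n\|_{L^{p'}(B_R)}^{p'}\Big)\,\d t<+\infty.
$$
\item[\bf(A2)] For all $R>0$,
$$
\lim_{t\to0_+}\ \sup_n\int_0^t\!\!\int_{B_R}(|v_n|+|A_n|)\,\d x\d\tau=0.
$$
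\end{itemize}

\begin{theorem}[Construction of local-energy solutions]\label{T}
Assume \eqref{mono}--\eqref{strict} and {\rm(A0)--(A2)}. There exist a subsequence and a pair $(u,v)$ with the following properties, where $R>0$ and $0<t_1<t_2<S$ are arbitrary.
\begin{enumerate}
\item[\rm(i)] We have $u_n\to u$ a.e.\ in $Q$, and
\begin{alignat*}{2}
u_n&\to u\quad&&\text{weakly in }L^p(t_1,t_2;W^{1,p}(B_R)),\\
v_n&\to v&&\text{weakly in }L^{p'}(B_R\times(t_1,t_2)),\\
A_n&\to a(\cdot,\cdot,\nabla u)\quad&&\text{weakly in }L^{p'}(B_R\times(t_1,t_2))^N.
\end{alignat*}
The map $t\mapsto v(t)$ is continuous with values in $\mathcal D'(\Rd)$. With the left-hand side of \eqref{wf} read as a duality pairing, $(u,v)$ meets every requirement of Definition~\ref{D} except possibly \eqref{Cw}.
\item[\rm(ii)] If
\begin{equation}\label{zero}
a(x,t,0)=0\quad\text{for a.e. }(x,t),
\end{equation}
then \eqref{Cw} holds, so that $(u,v)$ is a local-energy solution of \eqref{P}, and
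\begin{equation}\label{star}
v_n\to v\quad\text{weakly star in }L^\infty(t_1,t_2;L^{p'}(B_R)).
\end{equation}
\end{enumerate}
\end{theorem}

Together, (i) and (ii) give all the conclusions of \cite[Theorem 1.3]{AIS}. Our proof also works with $\delta=p$ in (A1), and it never uses the boundary values of $u_n$.

Condition \eqref{zero} is not listed in that theorem, but its proof uses it. In \cite[Lemma 2.2]{AIS} the term $a(x,t,\nabla u_n)\cdot\nabla v_n^{p'-1}$ is dropped as non-negative. This presupposes $a(x,t,\xi)\cdot\xi\ge0$, which for a continuous monotone field is equivalent to \eqref{zero}. The condition holds in all the applications given in~\cite{AIS}. It cannot simply be omitted, so Theorem~\ref{T} recovers each conclusion of the original statement that is true as printed, and repairs the other two.

\begin{proposition}\label{C}
There are data satisfying \eqref{mono}--\eqref{strict} and {\rm(A0)--(A2)} for which both \eqref{Cw} and \eqref{star} fail along every subsequence.
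\end{proposition}

Several ideas below come from earlier work. The difference-quotient proof of the chain rule goes back to~\cite{AL}; for nonlinear test functions see~\cite{Ca,BP}. The convergence of the product $u_nv_n$ by mollification in space is as in Moussa~\cite{Mo}. Its use for monotone graphs is due to Andreianov, Canc\`es and Moussa~\cite{ACM}, whose Young measure argument we replace by a direct one; see also~\cite{DET}. Bounded test functions are customary for renormalized solutions, and~\cite{BP} is the closest work of that kind. The device of shifting a truncation by a smooth function, in order to reach levels inside a jump of $\beta$, is to our knowledge also due to~\cite{BP}. What we add is the way these tools are combined. Testing with $\arctan u$ makes the convergence of the localized energies immediate, and it removes any need for strong $L^p$ convergence of $u_n$. The same chain rule then gives the estimate uniform in time, without differentiating $v_n$ in space.

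\bigskip\noindent
{\bf Structure of the paper.} Section~\ref{S:proof} contains the whole proof of Theorem~\ref{T}. Section~\ref{S:ex}, which is independent of it, proves Proposition~\ref{C}.

\bigskip\noindent
{\bf Notation.} We write $v(t)$ for $v(\cdot,t)$, $s_+$ for $\max\{s,0\}$, and $\one_E$ for the indicator of $E$. Gradients and convolutions act on $x$ only, and $\iint$ denotes integration over $Q$. The symbol $C_{\rm weak}$ refers to weakly continuous maps. A statement about $u_n$, $v_n$, $A_n$ on a bounded set concerns only large $n$.

\section{Construction of local-energy solutions}\label{S:proof}

\subsection{Outline}

We first show that $u_nv_n\to uv$ in distributions, which gives $v\in\beta(u)$ and $u_n\to u$ a.e. The chain rule for $\arctan u$ then shows that $A_n\cdot\nabla u_n/(1+u_n^2)$ converges to the expected limit. Since the weight is positive, monotonicity identifies the flux at almost every point. The initial condition follows from (A2). Finally, the chain rule for a truncation bounds $v_n(t)$ in $L^{p'}_\loc$.

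\subsection{Localization and a chain rule}

As for any maximal monotone graph in $\R\times\R$, the domain and the range $I$ of $\beta$ are intervals. If $\beta(r)$ met $\beta(r')$ for some $r<r'$, then $\hat\beta$ would be affine on $[r,r']$, contrary to \eqref{strict}. Hence
$$
\gamma:=\beta^{-1}:I\to\R
$$
is a non-decreasing function. It is continuous, because its image is an interval.

Let $\Omega\subset\Rd$ be open. We call a triple $(u,v,A)$ \emph{admissible in $\Omega$} if, on $\Omega\times(0,S)$,
$$
u,\nabla u\in L^p_\loc,\qquad v,A\in L^{p'}_\loc,\qquad v\in\beta(u)\ \text{a.e.},\qquad \partial_tv=\div A\ \text{ in }\mathcal D'.
$$
No relation between $A$ and $\nabla u$ is required. The triple $(u_n,v_n,A_n)$ is admissible in $B_n$.

Let $0\le\zeta\in C^\infty_c(\Omega)$, $\eta\in C^\infty(\Rd)$ and $\ell\in I$, and let $\theta:\R\to\R$ be bounded, non-decreasing, Lipschitz and piecewise $C^1$. We set
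$$
g(x,r):=\zeta(x)\,\theta(r+\eta(x)),\qquad G(x,\sigma):=\int_\ell^\sigma g(x,\gamma(s))\,\d s\quad(\sigma\in I).
$$
Then $|G(x,\sigma)|\le C\zeta(x)|\sigma-\ell|$. Since the integrand is non-decreasing in $s$,
\begin{equation}\label{conv}
G(x,\sigma')-G(x,\sigma)\ge g(x,\gamma(\sigma))\,(\sigma'-\sigma)\quad\text{for }\sigma,\sigma'\in I.
\end{equation}

\begin{lemma}[Chain rule]\label{L:chain}
If $(u,v,A)$ is admissible in $\Omega$, then $E(t):=\int G(x,v(t))\,\d x$ satisfies
$$
E'=-\int A\cdot\nabla[g(x,u)]\,\d x\quad\text{in }\mathcal D'(0,S).
$$
\end{lemma}

\begin{proof}
Fix $h\ne0$, of either sign. For a.e.\ $t$ with $t,t+h\in(0,S)$, the equation gives $v(t+h)-v(t)=\div\int_t^{t+h}A\,\d\tau$. We may test this with $w(t):=g(\cdot,u(t))$, which belongs to $W^{1,p}(\Omega)$ and has compact support. By \eqref{conv},
$$
E(t+h)-E(t)\ge\int w(t)\,(v(t+h)-v(t))\,\d x=-\int\nabla w(t)\cdot\Big(\int_t^{t+h}A\,\d\tau\Big)\d x.
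$$
Divide by $h$ and let $h\to0$. The left-hand side tends to $E'$ in distributions. The right-hand side tends to $-\int A\cdot\nabla w\,\d x$ in $L^1_\loc(0,S)$, since the time averages of $A$ converge to $A$ in $L^{p'}_\loc$. Positive $h$ gives one inequality and negative $h$ the other.
\end{proof}

\subsection{Convergence of approximate solutions}

By (A1), Poincar\'e's inequality and \eqref{growth}, the sequences $u_n,\nabla u_n$ are bounded in $L^p_\loc(Q)$, and $v_n,A_n$ are bounded in $L^{p'}_\loc(Q)$. Along a diagonal subsequence,
\begin{equation}\label{weak}
\begin{aligned}
(u_n,\nabla u_n)&\to(u,\nabla u)\quad&&\text{weakly in }L^p_\loc(Q),\\
(v_n,A_n)&\to(v,A)&&\text{weakly in }L^{p'}_\loc(Q),
\end{aligned}
\end{equation}
and $\partial_tv=\div A$ in $\mathcal D'(Q)$.

\begin{lemma}\label{L:ae}
We have $v\in\beta(u)$ a.e.\ and, along a further subsequence, $u_n\to u$ a.e.\ in $Q$. In particular, $(u,v,A)$ is admissible in $\Rd$.
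\end{lemma}

\begin{proof}
Let $\phi\in C^\infty_c(Q)$ and $z_n:=\phi u_n$, and let $\rho_\vep$ be a standard even mollifier. Then
$$
\iint z_n(v_n-v)=\iint(z_n-\rho_\vep*z_n)(v_n-v)+\iint z_n\,\rho_\vep*(v_n-v).
$$
The first term on the right is $O(\vep)$ uniformly in $n$, because $\|z_n-\rho_\vep*z_n\|_{L^p}\le C\vep\|\nabla z_n\|_{L^p}$. For fixed $\vep$, the function $\rho_\vep*(v_n-v)$ has time derivative $\div\rho_\vep*(A_n-A)$, so it is bounded in $W^{1,p'}_\loc(Q)$. It tends to zero weakly, hence strongly in $L^{p'}_\loc(Q)$ by Rellich's theorem. Thus the second term tends to zero, and we have proved that
\begin{equation}\label{prod}
u_n(v_n-v)\to0\quad\text{in }\mathcal D'(Q).
\end{equation}

If $\sigma\in\beta(r)$, then \eqref{weak} and \eqref{prod} give
$$
0\le(u_n-r)(v_n-\sigma)\to(u-r)(v-\sigma)\quad\text{in }\mathcal D'(Q).
$$
Letting $(r,\sigma)$ run over a countable dense subset of the graph, we obtain $v\in\beta(u)$ a.e.\ by maximality.

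Consequently $(u_n-u)(v_n-v)\ge0$. This product tends to zero in distributions, hence in $L^1_\loc(Q)$, hence a.e.\ along a subsequence. At a point of convergence, suppose that $|u_n-u|$ stays away from zero along some sequence of indices. Then $v_n\to v$ along it, so $u_n=\gamma(v_n)\to\gamma(v)=u$, a contradiction.
\end{proof}

\subsection{Identification of the flux}

\begin{lemma}\label{L:flux}
We have $A=a(\cdot,\cdot,\nabla u)$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
The functions $b_n:=\arctan u_n$ and $\omega_n:=(1+u_n^2)^{-1}$ are uniformly bounded and converge a.e.\ to $b:=\arctan u$ and $\omega:=(1+u^2)^{-1}$. By dominated convergence, the weak convergences \eqref{weak} persist after multiplication by $b_n$ or $\omega_n$.

Apply Lemma~\ref{L:chain} with $g(x,r)=\zeta(x)\arctan r$ and $\ell=0$ to $(u_n,v_n,A_n)$ and to $(u,v,A)$, and call the energies $E_n$ and $E$. Using \eqref{conv} twice, we find that
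$$
0\le E_n-E-\int\zeta b\,(v_n-v)\,\d x\le\int\zeta(b_n-b)(v_n-v)\,\d x.
$$
The right-hand side tends to zero in $L^1_\loc(0,S)$ by H\"older's inequality. Hence $E_n\to E$, and so $E_n'\to E'$, in $\mathcal D'(0,S)$. For $\phi=\zeta(x)\chi(t)$ with $0\le\chi\in C^\infty_c(0,S)$, this says that
$$
\iint\big(\phi\,\omega_nA_n\cdot\nabla u_n+b_nA_n\cdot\nabla\phi\big)\to\iint\big(\phi\,\omega A\cdot\nabla u+bA\cdot\nabla\phi\big).
$$
The second summands converge separately, and therefore so do the first. For a constant vector $\xi$ we have $a(\cdot,\cdot,\xi)\in L^{p'}_\loc(Q)$ by \eqref{growth}. Thus, by \eqref{mono},
$$
0\le\iint\phi\,\omega_n\,(A_n-a(x,t,\xi))\cdot(\nabla u_n-\xi)\to\iint\phi\,\omega\,(A-a(x,t,\xi))\cdot(\nabla u-\xi).
$$
Since $\zeta,\chi\ge0$ are arbitrary and $\omega>0$, we obtain
$$
(A-a(x,t,\xi))\cdot(\nabla u-\xi)\ge0\quad\text{a.e.\ in }Q.
$$
Outside a single null set this holds for all rational $\xi$, and by continuity for all $\xi$. Take $\xi=\nabla u(x,t)-he$ with $e\in\Rd$, divide by $h>0$ and let $h\to0$. This gives $(A-a(x,t,\nabla u))\cdot e\ge0$ for every $e$.
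\end{proof}

\subsection{The initial condition}

\begin{proof}[Proof of Theorem \ref{T} {\rm(i)}]
In view of \eqref{weak} and Lemmas~\ref{L:ae} and~\ref{L:flux}, it remains to prove the integrability near $t=0$, the continuity in time and \eqref{wf}.

By weak lower semicontinuity on $B_R\times(\vep,t)$ and the limit $\vep\to0$, the integral of $|v|+|A|$ over $B_R\times(0,t)$ is at most the supremum in (A2). Splitting the time interval at a small $t$, we deduce from (A2) and \eqref{weak} that
\begin{equation}\label{L1}
(v_n,A_n)\to(v,A)\quad\text{weakly in }L^1(B_R\times(0,T))
\end{equation}
for all $R>0$ and $T<S$. By (A0), for $\psi$ and $t$ as in \eqref{wf} and large $n$,
\begin{equation}\label{wfn}
\int v_n(t)\psi(t)\,\d x=\int\mu_n\psi(0)\,\d x+\int_0^t\!\!\int(v_n\partial_t\psi-A_n\cdot\nabla\psi)\,\d x\d\tau.
\end{equation}
Taking $\psi$ independent of time on $[0,t]$, we see that for every $t$
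\begin{equation}\label{slice}
v_n(t)\to V(t):=\mu+\div\int_0^tA\,\d\tau\quad\text{in }\mathcal D'(\Rd).
\end{equation}
For each test function the pairings are bounded uniformly in $n$ and $t\le T$. Dominated convergence and \eqref{L1} therefore give $V(t)=v(t)$ for a.e.\ $t$. We choose $V$, which is continuous in $\mathcal D'(\Rd)$, as the representative of $v$. Now \eqref{wf} follows from \eqref{wfn} by \eqref{L1} and \eqref{slice}.
\end{proof}

\subsection{An estimate uniform in time}

Formally, the next lemma comes from testing the equation with $\zeta|v|^{p'-2}v$. This function need not have a gradient, so we estimate $(v-\ell)_+$ instead and integrate over the level $\ell$.

\begin{lemma}\label{L:sup}
Let $(u,v,A)$ be admissible in $\Omega$, with $t\mapsto v(t)$ weakly continuous in $L^{p'}_\loc(\Omega)$. Suppose that $A\cdot\nabla u\ge0$ a.e.\ and that $A=0$ a.e.\ on $\{\nabla u=0\}$. Then, for $0\le\zeta\in C^\infty_c(\Omega)$ and $0<s<t<S$,
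$$
\int\zeta|v(t)|^{p'}\,\d x\le\int_s^t\!\!\int\Big(\frac{\zeta|v|^{p'}}{t-s}+p'|v|^{p'-1}|A||\nabla\zeta|\Big)\d x\d\tau.
$$
\end{lemma}

\begin{proof}
It suffices to show that, for every $\ell>0$,
\begin{equation}\label{level}
\int\zeta\,(v(t)-\ell)_+\,\d x\le\int_s^t\!\!\int\Big(\frac{\zeta\,(v-\ell)_+}{t-s}+\one_{\{v>\ell\}}|A||\nabla\zeta|\Big)\d x\d\tau.
\end{equation}
Indeed, multiplying by $p'(p'-1)\ell^{p'-2}$ and integrating over $\ell>0$ gives the assertion with $v_+$ in place of $|v|$. The negative part is treated by passing to $(-u,-v,-A)$ and the graph $r\mapsto-\beta(-r)$.

If $\ell\notin I$, then $v<\ell$ a.e.\ because $0\in I$, and the left-hand side of \eqref{level} vanishes by weak continuity. So let $\ell\in I$ and $c:=\gamma(\ell)$. For $\vep>0$ and a smooth $\psi:\Rd\to[0,1]$, apply Lemma~\ref{L:chain} with
$$
g(x,r)=\zeta(x)\,\theta(r-c+\vep\psi(x)),\qquad\theta(r)=\min\{r_+/\vep,1\}.
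$$
Since $g(x,c)=\zeta\psi$ and $0\le g\le\zeta$, inequality \eqref{conv} and the definition of $G$ give
\begin{equation}\label{sandwich}
\zeta\psi\,(\sigma-\ell)\le G(x,\sigma)\le\zeta\,(\sigma-\ell)_+.
\end{equation}
Moreover $\nabla[g(x,u)]=\theta\nabla\zeta+\zeta\theta'(\nabla u+\vep\nabla\psi)$, with $\theta$ and $\theta'$ evaluated at $u-c+\vep\psi$. As $A\cdot\nabla u\ge0$, it follows that
$$
E'\le f_\vep:=\int|A|\big(\one_{\{u>c-\vep\}}|\nabla\zeta|+\one_{\{|u-c|<\vep\}}\zeta|\nabla\psi|\big)\,\d x.
$$
Hence $E(t)\le E(\tau)+\int_s^tf_\vep$ for a.e.\ $\tau,t$ with $s<\tau<t$. Averaging in $\tau$ and using \eqref{sandwich}, we obtain
$$
\int\zeta\psi\,(v(t)-\ell)\,\d x\le\int_s^t\Big(\int\frac{\zeta\,(v-\ell)_+}{t-s}\,\d x+f_\vep\Big)\d\tau.
$$
Both sides are continuous in $t>s$, so this holds for every such $t$.

On $\{u=c\}$ we have $\nabla u=0$ a.e., hence $A=0$ a.e.; and $u>c$ implies $v>\ell$. By dominated convergence, the right-hand side therefore tends, as $\vep\to0$, to a limit not exceeding the right-hand side of \eqref{level}. That bound does not involve $\psi$. Letting $\psi$ approximate $\one_{\{v(t)>\ell\}}$ proves \eqref{level}.
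\end{proof}

\begin{proof}[Proof of Theorem \ref{T} {\rm(ii)}]
By \eqref{mono} and \eqref{zero}, Lemma~\ref{L:sup} applies to $(u_n,v_n,A_n)$. Take $s=t_1/2$ and $\zeta=1$ on $B_R$. By H\"older's inequality and the bounds on $v_n$ and $A_n$, the norm $\|v_n(t)\|_{L^{p'}(B_R)}$ is bounded uniformly for large $n$ and $t\in[t_1,t_2]$. Together with \eqref{weak}, this gives \eqref{star}. By \eqref{slice}, $v(t)$ obeys the same bound for every $t\in[t_1,t_2]$. A bounded curve in $L^{p'}(B_R)$ which is continuous in distributions is weakly continuous, so \eqref{Cw} holds.
\end{proof}

\section{A counterexample without the condition $a(x,t,0)=0$}\label{S:ex}

If $a(x,t,0)\ne0$, the flux can concentrate $v$ inside a jump of $\beta$ while $u$ stays constant. We make this happen on a sequence of small intervals.

\begin{proof}[Proof of Proposition \ref{C}]
Take $N=1$, $p=2$, $S=2$, and let $\hat\beta(r)=r^2/2$ for $r\le0$ and $\hat\beta(r)=+\infty$ for $r>0$. Then $\beta(r)=\{r\}$ for $r<0$ and $\beta(0)=[0,+\infty)$.

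For $j\ge1$, set $\lambda_j:=4^{-j}$ and $J_j:=(\lambda_j,2\lambda_j)$. Choose smooth non-negative bumps $\rho_j^-,\rho_j^0,\rho_j^+$, each of integral $\lambda_j$, supported inside the right, middle and left third of $J_j$, respectively. We require that $\rho_j^\pm\le C$ uniformly in $j$, and we make $\rho_j^0$ so narrow that $\|\rho_j^0\|_{L^2}^2=2^j$. Let $w_j(t)$ equal $\rho_j^-$ for $t\le1-\lambda_j$, $\rho_j^0$ for $t=1$, and $\rho_j^+$ for $t\ge1+\lambda_j$, and let it be affine in $t$ on the two remaining intervals. Since the mass $\lambda_j$ moves to the left in time $\lambda_j$, the function
$$
F_j(x,t):=\int_{-\infty}^x\partial_tw_j(y,t)\,\d y
$$
takes values in $[0,1]$ and vanishes outside $J_j\times[1-\lambda_j,1+\lambda_j]$. The intervals $J_j$ are disjoint, so
$$
a(x,t,\xi):=(1+\xi)_+\sum_{j\ge1}F_j(x,t)
$$
satisfies \eqref{mono} and \eqref{growth}.

Fix $m\in C^\infty_c(-1,1)$ with $m\le0$ and $m(x)=-1-x$ on $[0,1/2]$, and define
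$$
u_n:=\lambda_nm(x/\lambda_n),\qquad v_n:=u_n+\sum_{j\le n}w_j,\qquad\mu_n:=v_n(0).
$$
On $J_j$ we have $u_n=0$ if $j\le n$, and $\partial_xu_n=-1$ if $j>n$. Hence $v_n\in\beta(u_n)$ and $A_n=\sum_{j\le n}F_j$, so $\partial_tv_n=\partial_xA_n$ and (A0) holds. Also $\mu_n\to\mu:=\sum_j\rho_j^-$ in $L^1(\R)$. The functions $u_n$ and $\partial_xu_n$ are uniformly bounded, and
$$
\int_0^2\|w_j(t)\|_{L^2}^2\,\d t\le C(\lambda_j+2^j\lambda_j)\le C2^{-j}.
$$
This gives (A1), and it shows that $v_n\to v:=\sum_jw_j$ in $L^2(Q)$. For $t<1/2$ the flux vanishes and $v_n$ is uniformly bounded, which gives (A2).

However, $w_j(t)\ge\rho_j^0/2$ for $|t-1|\le\lambda_j/2$, so $\|v(t)\|_{L^2(B_1)}^2\ge2^{j-2}$ at these times. Thus the only possible limit $v$ does not belong to $L^\infty(1/2,3/2;L^2(B_1))$, and neither \eqref{Cw} nor \eqref{star} can hold.
\end{proof}

\end{document}
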